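\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ov}{\overline}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cK}{{\mathcal K}}
\def\uth{\text{U}^{\text{\th}}}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.}\ }{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem{mtheorem}{Theorem}
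\newtheorem{mconjecture}[mtheorem]{Conjecture}
\newtheorem{mcorollary}[mtheorem]{Corollary}

\title{Superrosy fields and uniformization by radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krupi\'nski conjectured that every infinite superrosy field is pseudo real closed. We construct a counterexample, conditionally on a statement (Z) about generic curves which strengthens the negative answer to Zariski's problem on uniformization by radicals. The field is large and weakly PAC, it has $\uth$-rank 1, and its absolute Galois group is free of rank 2. We do not prove (Z).

The main tool is unconditional: every field has an algebraic extension with 2-generated absolute Galois group whose finite subextensions have monodromy of a very restricted kind. It follows that Koenigsmann's conjecture on large fields forces every complex curve to be parametrized by algebraic functions with such monodromy.
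\end{abstract}

\section{Introduction}

This paper concerns the expected classification of supersimple and superrosy fields. These fields are perfect and bounded, i.e. they have finitely many extensions of each degree \cite{PP,Kr}. Conversely, perfect bounded PAC (pseudo algebraically closed) fields are supersimple \cite{Hr}, and perfect bounded PRC (pseudo real closed) fields are superrosy \cite{On}; here PAC fields count as PRC. Two conjectures assert that there are no other examples. The first is usually attributed to Pillay, and the second is due to Krupi\'nski \cite[Conjecture 3]{Kr}.

\begin{mconjecture}\label{con simple}
Every infinite supersimple field is PAC.
\end{mconjecture}

\begin{mconjecture}\label{con rosy}
Every infinite superrosy field is PRC.
\end{mconjecture}

A field $K$ is large if every curve with a smooth $K$-point has infinitely many $K$-points. A conjecture of Koenigsmann (see \cite{JK}) predicts that a restriction on the Galois group alone already produces rational points.

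\begin{mconjecture}\label{con large}
Every infinite field with finitely generated absolute Galois group is large.
\end{mconjecture}

Several consequences of Conjectures \ref{con simple} and \ref{con rosy} have been verified. Supersimple fields have trivial Brauer group \cite{PSW}, and certain generic elliptic and hyperelliptic curves have points over them \cite{MP}. In positive characteristic, non-trivial valuations on superrosy fields have divisible value groups and algebraically closed residue fields \cite{Kr}. For large simple and large rosy fields, see \cite{PW,KMW}.

In the other direction, fields which omit points of curves were constructed by Geyer and Jarden \cite{GJ} and by Johnson and Ye \cite{JY}. Recently, a construction of this kind gave a stable field which is not separably closed \cite{CFTTWY}, using the announced proof of the geometric Lang conjecture. None of these fields is bounded. To make a field bounded, one has to pass to an infinite algebraic extension, and the difficulty is to control which points appear in it. Our first result provides such control. From now on, all fields have characteristic zero.

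Call a subgroup $H$ of a finite group $G$ {\em resoluble} if $G$ has a composition series $1=G_0\lhd\dots\lhd G_m=G$ such that, for each non-abelian factor $G_i/G_{i-1}$, the image of $H\cap G_i$ in this factor is either trivial or the whole factor. A finite extension $F'/F$ with Galois closure $F''$ is {\em resoluble} if $\Gal(F''/F')$ is resoluble in $\Gal(F''/F)$. A point $Q\in C(\ov F)$ of a curve $C$ is {\em resoluble over $F$} if $F(Q)/F$ is resoluble. Solvable extensions and Galois extensions are resoluble. An extension of degree $n\geq 5$ with monodromy group $A_n$ or $S_n$ is not.

\begin{mtheorem}\label{thm two generators}
Every field $F$ has an algebraic extension $K$ such that the absolute Galois group of $K$ is generated by two elements and every finite subextension of $K/F$ is resoluble.
\end{mtheorem}

\begin{mcorollary}\label{cor large}
Conjecture \ref{con large} implies that every complex curve has a non-constant point which is resoluble over ${\mathbb C}(t)$.
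\end{mcorollary}

Zariski \cite{Za} proved that the generic curve of genus $g\geq 7$ has no map to the line with solvable monodromy. He raised the problem of whether it can be dominated by a curve which has such a map, that is, whether it has a non-constant point in a solvable extension of ${\mathbb C}(t)$; see \cite{PS}. As far as we know, this is open. By Corollary \ref{cor large}, a negative answer for resoluble points would refute Conjecture \ref{con large}.

To control definable sets we need a uniform statement. Let $C$ be a smooth projective curve of genus at least 2 over an algebraically closed field $L$, and let $F/L$ be a function field of one variable. Put $F^{(0)}=F$, and let $F^{(i+1)}$ be generated over $F^{(i)}$ by all points of $C$ which are resoluble over $F^{(i)}$. We call $F^\sharp:=\bigcup_i F^{(i)}$ the {\em hull} of $F$. Consider the following property of $C$.

\begin{enumerate}
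\item[(Z)] For every $\gamma$ there is $b$ such that, for every algebraically closed extension $L$ of the ground field of $C$ and every function field $F/L$ of genus $\gamma$, both $[F^\sharp:F]$ and the genus of $F^\sharp$ are at most $b$.
\end{enumerate}

By the generic curve of genus $g$ we mean the one defined over $\ov{{\mathbb Q}(M_g)}$. Following \cite{GJ}, a field $K$ is weakly PAC if every geometrically integral $K$-variety which over $\ov K$ is rational or birational to an abelian variety has a $K$-point. Here is our main result.

\begin{mtheorem}\label{thm main}
Suppose that, for some $g\geq 3$, the generic curve of genus $g$ satisfies (Z). Then there is a field $K\supseteq\ov{\mathbb Q}$ such that:
\begin{enumerate}
\item $K$ is superrosy of $\uth$-rank 1,
\item the absolute Galois group of $K$ is free of rank 2,
\item $K$ is large and weakly PAC,
\item some smooth projective geometrically integral curve of genus $g$ over $K$ has no $K$-point; in particular, $K$ is not PRC.
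\end{enumerate}
Consequently, Conjecture \ref{con rosy} is false. Conjecture \ref{con large} is false as well.
\end{mtheorem}

Under (Z), this also answers the question in the last section of \cite{Kr} whether there is a superrosy field which is weakly PAC but not PAC.

We stress that Theorem \ref{thm main} falls short of an outright refutation. Property (Z) is our own formulation, it is stronger than the negative answer to Zariski's problem, and we cannot prove it for any curve. What we prove unconditionally is that Conjecture \ref{con rosy} implies the failure of (Z) for the generic curve of every genus $g\geq 3$.

The use of existentially closed fields omitting a curve follows \cite{JY}, and the first half of our treatment of imaginaries is an argument of Hrushovski \cite{Hr,CH}. The new point is that the construction can be carried out with a fixed Galois group.

Section 2 collects the facts that we quote. Section 3 proves Theorem \ref{thm two generators} and Corollary \ref{cor large}, and Section 4 proves Theorem \ref{thm main}. In Section 5 we discuss (Z) and give one further geometric statement which would make our field supersimple.

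\section{Preliminaries}

\subsection{Groups}

Homomorphisms of profinite groups are continuous, and $G_F$ is the absolute Galois group of $F$. Throughout, $\Gamma$ is the free profinite group of rank 2. It has finitely many open subgroups of each index, these are free of finite rank at least 2, and every surjective endomorphism of $\Gamma$ is injective \cite{FJ}. The first fact below depends on the classification of finite simple groups. The second is Gasch\"utz's lemma.

\begin{fact}\cite{DL}\label{fact DL}
Let $S$ be a non-abelian finite simple group, let $\Inn(S)\leq A\leq\Aut(S)$, and let $n\geq 2$. If $A/\Inn(S)$ is generated by $n$ elements, then so is $A$.
\end{fact}

\begin{fact}\cite[Lemma 17.7.2]{FJ}\label{fact Gaschutz}
If a finite group $A$ is generated by $n$ elements, then every generating $n$-tuple of a quotient of $A$ lifts to a generating $n$-tuple of $A$.
\end{fact}

\subsection{Fields and curves}

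``Independent'' means algebraically independent, and $\td$ denotes transcendence degree. In characteristic zero, $F/E$ is regular if and only if $E$ is relatively algebraically closed in $F$. In this case, for every extension $E'/E$, the ring $F\otimes_EE'$ is a domain. Its fraction field, the {\em free compositum} of $F$ and $E'$ over $E$, is regular over $E'$.

\begin{fact}\cite[1.9]{CH}\label{fact CH}
Let $A_1,A_2,A_3$ be algebraically closed fields which are independent over a common algebraically closed subfield. Then
$$\big(\ov{A_1A_2}\cdot\ov{A_2A_3}\big)\cap\ov{A_1A_3}=A_1A_3.$$
\end{fact}

\begin{fact}\cite{MB}\label{fact closed}
If $X\to Y$ is a proper morphism of varieties over $k((s))$, then the image of $X(k((s)))$ in $Y(k((s)))$ is closed in the $s$-adic topology.
\end{fact}

From now on, curves are smooth, projective and geometrically integral unless stated otherwise. If $C$ has genus at least 2, there are only finitely many non-constant maps from a given curve $Y$ to $C$ (de Franchis), and their degrees are at most the genus of $Y$ (Hurwitz).

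We will pass curves through ultraproducts in the usual way. By Riemann--Roch, a curve of bounded genus with a rational divisor of bounded positive degree embeds with bounded degree in a projective space of bounded dimension. Such curves, and maps of bounded degree between them, are given by boundedly many coefficients. Smoothness, geometric integrality, genus, degree and being geometrically Galois are first order conditions on these coefficients.

\subsection{Rosy theories}

We need only the following standard criterion; see \cite{Ga,EO}.

\begin{fact}\label{fact rosy}
Let $T$ be the theory of an infinite field with constants for a subfield. Suppose that in models of $T$ the operator $\acl$ is relative field-theoretic algebraic closure over the constants, and that every imaginary is interalgebraic with a real tuple. Then $T$ is superrosy and the field has $\uth$-rank 1.
\end{fact}

Indeed, algebraic independence then extends to an independence relation on $T^{eq}$. So $T$ is rosy, this relation implies \th-independence, and $\uth$-rank is at most transcendence degree. Naming constants affects neither superrosiness nor the rank of the field.

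\section{Resoluble extensions}

Nothing in this section depends on (Z).

\begin{lemma}\label{lem basic}
Let $H$ be a subgroup and $N$ a normal subgroup of a finite group $G$.
\begin{enumerate}
\item If $N\leq H$, then $H$ is resoluble in $G$ if and only if $H/N$ is resoluble in $G/N$.
\item If $H$ is resoluble in $G$, then $H\cap N$ is resoluble in $N$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) A suitable series for $G/N$ can be pulled back and continued arbitrarily inside $N$. Conversely, let $(G_i)$ be a suitable series for $G$. Each non-trivial factor $G_iN/G_{i-1}N$ is the isomorphic image of $G_i/G_{i-1}$, and $H\cap G_iN=(H\cap G_i)N$.

(2) Each non-trivial factor $(G_i\cap N)/(G_{i-1}\cap N)$ maps isomorphically onto $G_i/G_{i-1}$. There, the image of $H\cap G_i\cap N$ is normal in the image of $H\cap G_i$. If the factor is non-abelian, this image is therefore trivial or everything.
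\end{pf}

By (1), it makes sense to speak of resoluble open subgroups of a profinite group. For fields we get the following.

\begin{remark}\label{rem base change}
Let $Q\in C(\ov F)$.
\begin{enumerate}
\item If $Q$ is resoluble over $F$, it is resoluble over every Galois extension of $F$, finite or not.
\item If $F'/F$ is regular, then $Q$ is resoluble over $F$ if and only if it is resoluble over $F'$.
\item If $Q$ is resoluble over $F$ and $F$ is a directed union of fields $F_i$, then $Q$ is resoluble over all sufficiently large $F_i$.
\end{enumerate}
\end{remark}
\begin{pf}
(1) follows from Lemma \ref{lem basic}. In (2) and (3), the Galois group of the set of conjugates of $Q$ does not change.
\end{pf}

\begin{proposition}\label{prop lifting}
Let $N$ be a closed normal subgroup of a profinite group $G$. Every homomorphism $\psi\colon\Gamma\to G/N$ has a lift $\varphi\colon\Gamma\to G$ such that every open subgroup of $N$ normalized by $\varphi(\Gamma)$ is resoluble in $N$.
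\end{proposition}
\begin{pf}
Let $B$ be a finite group and $\varphi\colon\Gamma\to B$ a homomorphism, so that $\Gamma$ acts by conjugation on each chief factor $R$ of $B$. Say that $\varphi$ is {\em rich on $R$} if either $R$ is abelian or, for each simple direct factor $S$ of $R$, every inner automorphism of $S$ is induced by an element of $\Gamma$ stabilizing $S$. This depends only on the $B$-isomorphism type of $R$. For $A\lhd B$, say that $\varphi$ is {\em rich below $A$} if it is rich on all chief factors $U/U'$ with $U\leq A$. By the Jordan--H\"older theorem, it is enough to check this along one chief series through $A$.

\begin{claim}
Every homomorphism $\Gamma\to B/A$ has a lift to $B$ which is rich below $A$.
\end{claim}
\begin{pf}[Proof of Claim 1]
We use induction on $|A|$, the case $A=1$ being trivial. Let $R\leq A$ be a minimal normal subgroup of $B$, and take a lift to $B/R$ which is rich below $A/R$. It suffices to lift this to $B$ so that it is rich on $R$. If $R$ is abelian, any lift works, and one exists as $\Gamma$ is free.

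Suppose $R$ is non-abelian. Its center is trivial, so $B$ is the fiber product of $B/R$ and $\Aut(R)$ over $\Out(R)$. Thus we have to lift an outer action $\chi\colon\Gamma\to\Out(R)$ to a rich action. Each $\Gamma$-orbit $S_1,\dots,S_k$ of simple factors of $R$ can be treated separately.

Let $\Delta\leq\Gamma$ be the stabilizer of $S_1$, and let $A_1\leq\Aut(S_1)$ be the preimage of the image of $\Delta\to\Out(S_1)$. The group $\Delta$ is free of finite rank at least 2. By Facts \ref{fact DL} and \ref{fact Gaschutz}, the map $\Delta\to\Out(S_1)$ lifts to a surjection $\theta\colon\Delta\to A_1$. Choose $\gamma_i\in\Gamma$ sending $S_1$ to $S_i$, and isomorphisms $\alpha_i\colon S_1\to S_i$ representing $\chi(\gamma_i)$, with $\gamma_1$ and $\alpha_1$ trivial. If $\gamma\gamma_i=\gamma_j\delta$ with $\delta\in\Delta$, let $\gamma$ act on $S_i$ by
$$\alpha_j\circ\theta(\delta)\circ\alpha_i^{-1}\colon S_i\to S_j.$$
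This is an action which lifts $\chi$. The stabilizer of $S_i$ induces on it the group $\alpha_iA_1\alpha_i^{-1}$, which contains $\Inn(S_i)$.
\end{pf}

\begin{claim}
If $\varphi$ is rich below $A$, then every subgroup $M\leq A$ normalized by $\varphi(\Gamma)$ is resoluble in $A$.
\end{claim}
\begin{pf}[Proof of Claim 2]
Take a chief series of $B$ through $A$. Let $U/U'=S_1\times\dots\times S_k$ be a non-abelian factor below $A$, and let $M'$ be the image of $M\cap U$ in it. Since $M'$ is $\Gamma$-invariant, its projection to $S_j$ is invariant under $\Inn(S_j)$, so it is trivial or equal to $S_j$. Refine the series by the subgroups $S_1\times\dots\times S_j$. The relevant subgroup of the composition factor $S_j$ is the projection of $M'\cap(S_1\times\dots\times S_j)$. It is normal in the projection of $M'$, so it too is trivial or equal to $S_j$.
\end{pf}

The lifts of $\psi$ form a closed subset of $G^2$. For an open normal subgroup $U$ of $G$, let $\Phi_U$ be the closed set of lifts whose reduction modulo $U$ is rich below $NU/U$. It is non-empty by Claim 1, because $\Gamma$ is free and $G$ maps onto the fiber product of $G/U$ and $G/N$ over $G/NU$. If $U'\leq U$, then $NU/U$ is a $G$-equivariant quotient of $NU'/U'$, and so $\Phi_{U'}\subseteq\Phi_U$. By compactness, some $\varphi$ lies in all $\Phi_U$. Given an open subgroup $M\leq N$ normalized by $\varphi(\Gamma)$, choose $U$ with $U\cap N\leq M$ and apply Claim 2 in $G/U$.
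\end{pf}

\begin{pf}[Proof of Theorem \ref{thm two generators}]
Apply Proposition \ref{prop lifting} with $G=N=G_F$, and let $K$ be the fixed field of $\varphi(\Gamma)$. The finite subextensions of $K/F$ correspond to open subgroups containing $\varphi(\Gamma)$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor large}]
Suppose $C$ has no such point. Apply Theorem \ref{thm two generators} to $F={\mathbb C}(t)$; then $C(K)=C({\mathbb C})$. Choose $f\in{\mathbb C}(C)$ with a simple zero $P_0$, and let $U\subseteq C$ be the complement of its poles. The equation $f(P)=tf(P')$ defines an affine, possibly singular curve in $U\times U$ over $K$, on which $(P_0,P_0)$ is a smooth point. All $K$-points of this curve satisfy $f(P)=f(P')=0$, so there are finitely many of them. Hence $K$ is not large.
\end{pf}

\section{Superrosy fields}

In this section we prove Theorem \ref{thm main}. Fix $g\geq 3$ such that the generic curve of genus $g$ satisfies (Z). The first task is to find a base field.

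\begin{lemma}\label{lem base}
There are a countable field $K_0\supseteq\ov{\mathbb Q}$ with $G_{K_0}\cong\Gamma$ and a curve $C$ over $K_0$, of genus $g$ and with generic moduli, such that $C(K_0)=\emptyset$.
\end{lemma}
\begin{pf}
Put $k=\ov{\mathbb Q}$ and $n=g-1$. Let $C_1$ be a connected cyclic \'etale cover of degree $n$ of a curve of genus 2 over $k$. It has genus $g$. Its twist by $k((s^{1/n}))/k((s))$ has no $k((s))$-point. Indeed, such a point would give an equivariant map $\operatorname{Spec}k[[s^{1/n}]]\to C_1$, and hence a fixed point of the deck group.

Let ${\mathcal H}$ be the smooth irreducible $k$-variety parametrizing tricanonically embedded curves of genus $g$. By the above and Fact \ref{fact closed}, the curves without a $k((s))$-point form a non-empty open subset of ${\mathcal H}(k((s)))$. Since $k((s))$ has infinite transcendence degree over $k(s)$, the implicit function theorem gives a point $h$ of this subset which is generic over $k(s)$. Let $C$ be the corresponding curve, and put $E=k(s,h)\subseteq k((s))$. Then $E/k(s)$ is regular.

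Let $\sigma_1\in G_E$ be the restriction of a generator of $G_{k((s))}\cong\widehat{\mathbb Z}$. The maximal extension of $k(s)$ unramified outside $0,1,\infty$ has Galois group $\Gamma$, and $G_E$ maps onto it. The image of $\sigma_1$ generates an inertia group over $0$, so it belongs to a generating pair of $\Gamma$. Lift the other member of this pair to $\sigma_2\in G_E$. The closed subgroup generated by $\sigma_1,\sigma_2$ maps onto $\Gamma$, so it is isomorphic to $\Gamma$. Its fixed field $K_0$ is contained in $k((s))$.
\end{pf}

Fix such $K_0$ and $C$. A field $F\supseteq K_0$ is {\em full} if the restriction $G_F\to G_{K_0}$ is an isomorphism; equivalently, $F/K_0$ is regular and $\ov F=F\ov{K_0}$. Let $\cK$ be the class of full fields $F$ with $C(F)=\emptyset$.

\begin{remark}\label{rem full}
\begin{enumerate}
\item If $E\subseteq F$, $E$ is full and $F/K_0$ is regular, then $F/E$ is regular.
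\item $\cK$ is closed under unions of chains, ultrapowers, and relatively algebraically closed subfields containing $K_0$.
\end{enumerate}
\end{remark}
\begin{pf}
(1) $F$ is linearly disjoint from $E\ov{K_0}=\ov E$ over $E$.

(2) Unions are clear. A full field has finitely many extensions of each degree, so each finite extension of its ultrapower is generated by one of them. If $E$ is relatively algebraically closed in a full field $F$, then in $G_F\to G_E\to G_{K_0}$ the first map is onto and the composition is bijective.
\end{pf}

\begin{lemma}\label{lem closing}
Every regular extension $F$ of $K_0$ has a full algebraic extension $F'$ such that all points of $C(F')$ are resoluble over $F\ov{K_0}$.
\end{lemma}
\begin{pf}
Apply Proposition \ref{prop lifting} to $G=G_F$, $N=G_{F\ov{K_0}}$ and an isomorphism $\psi\colon\Gamma\to G/N$. The fixed field $F'$ of $\varphi(\Gamma)$ is full. The stabilizer in $N$ of a point of $C(F')$ is normalized by $\varphi(\Gamma)$.
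\end{pf}

By (Z) and the theorem of de Franchis, for every function field $F$ of one variable over an algebraically closed field $L\supseteq K_0$ we have:
\begin{enumerate}
\item[($*$)] only finitely many points of $C(\ov F)\setminus C(L)$ are resoluble over $F$.
\end{enumerate}

\begin{lemma}\label{lem rigidity}
Let $L\supseteq K_0$ be algebraically closed.
\begin{enumerate}
\item If ${\mathbb G}$ is a connected algebraic group over $L$, then every point of $C$ resoluble over $L({\mathbb G})$ lies in $C(L)$.
\item If $A$ is algebraically closed and independent from $L$ over a common algebraically closed subfield $L_0\supseteq K_0$, then every point of $C$ resoluble over $LA$ lies in $C(L)\cup C(A)$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) Let $t_1,\dots,t_n$ be a transcendence basis of $L({\mathbb G})/L$, and let $L_j$ be the algebraic closure of $L(t_i:i\ne j)$. A resoluble point outside $C(L)$ lies outside some $C(L_j)$. It is resoluble over $L_jL({\mathbb G})$ by Remark \ref{rem base change}(1). So, by ($*$), there are finitely many such points. The union of the closures of their graphs in ${\mathbb G}\times C$ has dimension at most $\dim{\mathbb G}$ and is invariant under translations by ${\mathbb G}$. It is therefore the product of ${\mathbb G}$ and a finite set. Since the points are non-constant, it is empty.

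(2) Let $Q$ be resoluble over $LA$. Choose algebraically closed fields $L_0=A_0\subset\dots\subset A_n\subseteq A$, each of transcendence degree 1 over the previous one, with $Q$ algebraic over $LA_n$ and $n$ minimal. If $n=0$, then $Q\in C(L)$. Otherwise put $L'=\ov{LA_{n-1}}$, so that $Q\notin C(L')$.

The extension $LA/LA_n$ is regular. By Remark \ref{rem base change}, $Q$ is resoluble over $LA_n$, hence over $L'A_n$, hence over $L'F$ for some function field $F\subseteq A_n$ of one variable over $A_{n-1}$. By ($*$), the set $\Sigma$ of points outside $C(L')$ which are resoluble over $L'F$ is finite, and it is defined over $L'A_n$. The group $\Aut(L'/A_{n-1})$ acts on $L'A_n$ with fixed field $A_n$, and it preserves $\Sigma$. Thus $\Sigma$ is defined over $A_n$, and $Q\in C(A_n)$.
\end{pf}

We now show that members of $\cK$ can be amalgamated in pairs and around a square.

\begin{lemma}\label{lem amalgamation}
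Let $E\in\cK$, and let $F_1,\dots,F_4\in\cK$ be extensions of $E$.
\begin{enumerate}
\item The free compositum $F_1F_2$ over $E$ has an algebraic extension in $\cK$.
\item For $ij\in\{12,23,34,41\}$, let $F_{ij}\in\cK$ be algebraic over the free compositum $F_iF_j$. Then some $F'\in\cK$, algebraic over the free compositum $F_1F_2F_3F_4$, contains a copy of each $F_{ij}$ over $F_iF_j$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) Apply Lemma \ref{lem closing} to $F_1F_2$. A point of $C(F')$ is resoluble over $\ov{F_1}\,\ov{F_2}$, so it is algebraic over $F_1$ or $F_2$ by Lemma \ref{lem rigidity}(2). Both fields are relatively algebraically closed in $F'$, and $C$ has no points over them. Hence $F'\in\cK$.

(2) Let $D$ be the free compositum of $F_{12}$ and $F_{23}$ over $F_2$. It is regular over $K_0$, and $D\ov{K_0}=\ov{F_{12}}\,\ov{F_{23}}$. By Fact \ref{fact CH},
$$D\cap\ov{F_1F_3}=D\cap F_1F_3\ov{K_0}=F_1F_3,$$
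so $D/F_1F_3$ is regular. The same is true of the free compositum $D'$ of $F_{34}$ and $F_{41}$ over $F_4$. Let $\Omega$ be the free compositum of $D$ and $D'$ over $F_1F_3$. It is regular over $K_0$, and in it $F_1,\dots,F_4$ are independent over $E$.

Apply Lemma \ref{lem closing} to $\Omega$, and suppose $Q\in C(F')$. Put
$$L=\ov{F_2F_3F_4},\qquad A=\ov{F_4F_1F_2},\qquad L_0=\ov{F_2F_4}.$$
The field $LA$ is a Galois extension of $\Omega\ov{K_0}$, so $Q$ is resoluble over it. By Lemma \ref{lem rigidity}(2), $Q$ is algebraic over $F_2F_3F_4$ or over $F_4F_1F_2$. Symmetrically, it is algebraic over $F_1F_2F_3$ or over $F_3F_4F_1$. By independence, it is algebraic over one of the four fields $F_{ij}$. So $Q\in C(F_{ij})=\emptyset$, a contradiction.
\end{pf}

Let $V$ be a curve over $K\in\cK$. Call $V$ {\em admissible} if $K(V)$ is contained in a member of $\cK$. If $H$ is a finite extension of $\ov K(V)$ which is Galois over $K(V)$, a {\em form} of $H$ is a field $F$ between $K(V)$ and $H$ such that $F/K$ is regular and $F\ov K=H$. Forms are the fixed fields of sections of $\Gal(H/K(V))\to G_K$. They exist, as $G_K$ is free. This applies to the hull $H=\ov K(V)^\sharp$, which is invariant under $G_{K(V)}$ by construction.

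The next lemma shows that admissibility is decided in a single finite cover.

\begin{lemma}\label{lem forms}
\begin{enumerate}
\item If $V$ is admissible, then every $H$ as above has a form $F$ with $C(F)=\emptyset$.
\item If $\ov K(V)^\sharp$ has a form $F$ with $C(F)=\emptyset$, then $V$ is admissible.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) By Remark \ref{rem full}(2), some $F'\in\cK$ is algebraic over $K(V)$. The group $G_{F'}$ maps isomorphically onto $G_K$, so $F'\cap H$ is a form of $H$.

(2) Apply Lemma \ref{lem closing} to $F$. A point of $C(F')$ is resoluble over $F\ov{K_0}=\ov K(V)^\sharp$. The hull is finite over $\ov K(V)$, so the chain defining it stabilizes, and the point is rational over the hull. But $F'\cap F\ov{K_0}=F$. Hence $C(F')=\emptyset$.
\end{pf}

Since $\cK$ is non-empty and closed under unions of chains, it has a member which is existentially closed in $\cK$. From now on, $K$ denotes such a field. Every admissible curve over $K$ has infinitely many $K$-points. Let $\KK$ be an ultrapower of $K$ with respect to a non-principal ultrafilter on $\omega$. We add constants for $K_0$ to the language. Then $\KK\in\cK$, and $\KK$ is $\aleph_1$-saturated. The uniformity in (Z) is used only in the following lemma.

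\begin{lemma}\label{lem ultrapower}
Every admissible curve $V$ over $\KK$ has infinitely many $\KK$-points.
\end{lemma}
\begin{pf}
Write $V$ as an ultraproduct of curves $V_i$ over $K$ of fixed genus and degree. It is enough to show that almost all $V_i$ are admissible.

Choose a form $K(Y_i)$ of $\ov K(V_i)^\sharp$. By (Z), the geometrically Galois covers $Y_i\to V_i$ have bounded degree and genus. Their ultraproduct is thus a geometrically Galois cover $Y\to V$ over $\KK$, and $H:=\ov\KK(Y)$ is Galois over $\KK(V)$. By Lemma \ref{lem forms}(1), $H$ has a form $\KK(Y')$ such that there is no $\KK$-morphism $Y'\to C$.

Write $Y'\to V$ as an ultraproduct of covers $Y'_i\to V_i$. The covers $Y$ and $Y'$ become isomorphic over a finite extension of $\KK$. So, for almost all $i$, the field $K(Y'_i)$ is isomorphic over $K(V_i)$ to a form of $\ov K(V_i)^\sharp$. The $K$-morphisms $Y'_i\to C$ have bounded degree, so if they existed for almost all $i$, they would give a $\KK$-morphism $Y'\to C$. Thus $C(K(Y'_i))=\emptyset$ for almost all $i$, and we conclude by Lemma \ref{lem forms}(2).
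\end{pf}

A subfield of $\KK$ is {\em closed} if it is countable, contains $K_0$ and is relatively algebraically closed. For a countable set $A\subseteq\KK$, let $\cl(A)$ be the smallest closed subfield containing $A$. By Remark \ref{rem full}, the closed subfields are exactly the countable full subfields of $\KK$.

\begin{lemma}\label{lem embedding}
\begin{enumerate}
\item Let $E$ be closed, let $A\subseteq\KK$ be countable, and let $F\in\cK$ have finite transcendence degree over $E$. Then $F$ embeds in $\KK$ over $E$, with closed image independent from $A$ over $E$.
\item Every $K_0$-isomorphism between closed subfields is elementary.
\item For countable $A\subseteq\KK$, the real elements of $\acl(A)$ are those of $\cl(A)$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) Filtering $F$ by relatively algebraically closed subfields, we may assume that $\td(F/E)=1$. Then $F$ is a directed union of function fields $E(V)$ of curves. By Lemma \ref{lem amalgamation}(1), applied to $F$ and $\KK$, each of these curves is admissible over $\KK$. So each has infinitely many $\KK$-points. Fix $x\in F\setminus E$. By saturation, there is an $E$-homomorphism $F\to\KK$ sending $x$ outside $\cl(EA)$. Its image is full, hence closed.

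(2) By (1), these isomorphisms form a back-and-forth system.

(3) If $a\notin\cl(A)$, then (1) and (2) give infinitely many realizations of $\tp(a/\cl(A))$.
\end{pf}

\begin{lemma}\label{lem imaginaries}
Let $e\in\KK^{eq}$ and $E=\acl(e)\cap\KK$. Then $e\in\dcl(E)$.
\end{lemma}
\begin{pf}
The field $E$ is closed. Write $e=f(a)$ for a real tuple $a$ and a $\emptyset$-definable function $f$, and put $p=\tp(a/E)$.

\begin{claim}
There are realizations $a,c$ of $p$, independent over $E$, with $f(a)=f(c)$.
\end{claim}
\begin{pf}[Proof of Claim 3]
By Neumann's lemma, there are pairs $(a,b)$ of realizations of $\tp(a/Ee)$ with $\cl(Ea)\cap\cl(Eb)=E$. Choose one for which $m=\td(b/E(a))$ is maximal. By Lemma \ref{lem embedding}, there is $c\models\tp(b/\cl(Ea))$ independent from $b$ over $\cl(Ea)$. Then $c$ realizes $\tp(a/Ee)$, and
$$\cl(Ec)\cap\cl(Eb)\subseteq\cl(Ea)\cap\cl(Eb)=E.$$
By maximality, $\td(c/E(b))\leq m=\td(c/E(a))=\td(c/E(a,b))$. So the locus of $c$ over $\ov{E(a,b)}$ is defined both over $\ov{E(a)}$ and over $\ov{E(b)}$. These fields are $\cl(Ea)\ov{K_0}$ and $\cl(Eb)\ov{K_0}$. Their intersection is $E\ov{K_0}=\ov E$, because $\KK$ is linearly disjoint from $\ov{K_0}$ over $K_0$. Hence the locus is defined over $\ov E$, and $c$ is independent from $a$ over $E$.
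\end{pf}

Now let $u,v$ be any realizations of $p$ which are independent over $E$. Identify each of $\cl(Ec)$, $\cl(Eu)$, $\cl(Ev)$ with $\cl(Ea)$ by an $E$-isomorphism sending the given tuple to $a$. Apply Lemma \ref{lem amalgamation}(2) to four copies $F_i$ of $\cl(Ea)$, taking for $F_{12},F_{23},F_{34}$ copies of $\cl(Eac)$, and for $F_{41}$ a copy of $\cl(Euv)$. Embed the resulting field in $\KK$ over $E$. By Lemma \ref{lem embedding}(2), we obtain tuples $x_1,\dots,x_4$ with
$$x_1x_2\equiv_Ex_2x_3\equiv_Ex_3x_4\equiv_Eac\qquad\text{and}\qquad x_4x_1\equiv_Euv.$$
Therefore $f(x_1)=f(x_2)=f(x_3)=f(x_4)$, and so $f(u)=f(v)$.

For any two realizations of $p$ there is a third one independent from both. Thus $f$ is constant on $p$, which means that $e\in\dcl(E)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm main}]
Since $\KK$ is $\aleph_1$-saturated, Lemmas \ref{lem embedding}(3) and \ref{lem imaginaries} hold in all models of its theory. So (1) follows from Fact \ref{fact rosy}. Items (2) and (4) hold because $K\in\cK$. Note that $K$ contains $\sqrt{-1}$, so if it were PRC, it would be PAC.

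To see that $K$ is large, let $V$ be a curve with a $K$-point. Then $K(V)$ embeds in $\Pi=\bigcup_nK((t^{1/n}))$. This field is full, and a point of $C(\Pi)$ would specialize to a point of $C(K)$. So $V$ is admissible, and $V(K)$ is infinite.

Next, let $W$ be a geometrically integral $K$-variety which over $\ov K$ is birational to a connected algebraic group. Apply Lemma \ref{lem closing} to $K(W)$. By Lemma \ref{lem rigidity}(1), all points of $C(F')$ are algebraic over $K$, so $C(F')=C(K)=\emptyset$. Thus $F'\in\cK$, and $W(K)\ne\emptyset$ by existential closedness. In particular, $K$ is weakly PAC, which completes the proof of (3).

Finally, embed $K_0$ in ${\mathbb C}$. By Lemma \ref{lem rigidity}(1), $C$ has no non-constant point resoluble over ${\mathbb C}(t)$. So Conjecture \ref{con large} fails by Corollary \ref{cor large}.
\end{pf}

\section{Final comments}

Amalgamation around a square was enough for superrosiness. For simplicity one needs a triangle. The proof of Lemma \ref{lem amalgamation}(2) does not apply to it, since it uses a pair of non-adjacent vertices. The missing statement is again purely geometric.

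\begin{enumerate}
\item[(T)] Let $A_1,A_2,A_3$ be algebraically closed and independent over a common algebraically closed extension of the ground field of $C$. Then every point of $C$ resoluble over $\ov{A_1A_2}\cdot\ov{A_2A_3}\cdot\ov{A_1A_3}$ is rational over one of the three factors.
\end{enumerate}

\begin{proposition}
If the generic curve of some genus $g\geq 3$ satisfies both (Z) and (T), then the field of Theorem \ref{thm main} is supersimple of SU-rank 1, and so Conjecture \ref{con simple} is false.
\end{proposition}
\begin{pf}
By the Kim--Pillay theorem \cite{KP}, it is enough to verify the independence theorem for algebraic independence over a closed field $E$. Let $F_2,F_3\supseteq E$ be closed and independent over $E$. Let $c_2\equiv_Ec_3$ be finite tuples with $c_j$ independent from $F_j$ over $E$. Identify $\cl(Ec_2)$ and $\cl(Ec_3)$ with a single field $F_1$, so that $c_2$ and $c_3$ become one tuple $c$. Put $F_{1j}=\cl(F_jc_j)$ and $F_{23}=\cl(F_2F_3)$.

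As in Lemma \ref{lem amalgamation}(2), the free compositum $D$ of $F_{12}$ and $F_{23}$ over $F_2$ is regular over $F_1F_3$. So the free compositum of $D$ and $F_{13}$ over $F_1F_3$ is regular over $K_0$. Apply Lemma \ref{lem closing} to it. By (T), a point of $C(F')$ would be algebraic over some $F_{ij}$, so $F'\in\cK$. Embed $F'$ in $\KK$ over $F_{23}$. By Lemma \ref{lem embedding}, the image of $c$ realizes $\tp(c_2/F_2)\cup\tp(c_3/F_3)$, and it is independent from $F_2F_3$ over $E$.
\end{pf}

Property (Z) fails for $g\leq 6$, because such curves have maps of degree at most 4 to the line. It would fail for every $g$ if the maximal solvable extension of ${\mathbb C}(t)$ were PAC. Our reason to expect it for large $g$ is only heuristic. A point of degree $n$ over the function field of a curve $V$, with monodromy group $G$, gives a map $V\to C^n/G$. For $G=S_n$ and $n$ large, linear systems supply many such maps. We know of no comparable source when the point stabilizer is resoluble in $G$.

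\begin{question}
Does the generic curve of sufficiently large genus satisfy (Z) and (T)?
\end{question}

For Conjecture \ref{con large}, neither uniformity nor genericity is needed. By Corollary \ref{cor large}, a positive answer to the next question would refute it.

\begin{question}
Is there a complex curve with no non-constant point resoluble over ${\mathbb C}(t)$?
\end{question}

Finally, all henselizations of a weakly PAC field with respect to non-trivial valuations are separably closed \cite{GJ}. So, if (Z) holds, the valuation-theoretic conclusions of \cite{Kr} do not imply that a field is PRC, even when combined with superrosiness and largeness.

\end{document}
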